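\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\HF}{\widehat{HF}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\St}{St}

\begin{document}
\title[A ribbon knot of rank three modulo four]{A ribbon knot whose knot Floer homology has rank three modulo four}
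\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a fibered ribbon knot whose knot Floer homology over $\Z/2$ has rank $3$ modulo $4$. This disproves a conjecture of Dunfield, Gong, Hockenhull, Marengon, and Willis. It follows that in every concordance class, the rank takes every odd value modulo every power of two.

The proof gives the two basepoints the weights $U^{2/3}V^{1/3}$ and $U^{1/3}V^{2/3}$. The resulting rank three local system resembles Nahm's rank two local system in unoriented link Floer homology. It relates the knot Floer homology of a cable to the Heegaard Floer homology of a surgery on its companion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Knot Floer homology $\HFK$, due to Ozsv\'ath and Szab\'o \cite{OS04} and to Rasmussen \cite{Ras}, has the Alexander polynomial as its graded Euler characteristic. By the Fox--Milnor condition \cite{FM}, the determinant of a slice knot is an odd square, and so it is $1$ modulo $8$. One can ask how much of this congruence holds for the rank of $\HFK$, which we always take over $\F=\Z/2$. Dunfield, Gong, Hockenhull, Marengon, and Willis found ribbon knots for which the rank is not $1$ modulo $8$, and proposed the following replacement.

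\begin{conj}[\cite{DGHMW}]\label{conj:main}
If $K$ is a ribbon knot, then $\dim\HFK(K)\equiv1\pmod 4$.
\end{conj}

They showed that the conjecture holds if and only if the rank modulo $4$ defines a homomorphism on the smooth concordance group. They also verified it for $2.4$ million ribbon knots, and it is true for knots of fusion number one \cite{DGHMW}. In this paper, we give a counterexample. Write $K_{p,q}$ for the $(p,q)$-cable of $K$, where $p$ is the winding number, and $-K$ for the reverse of the mirror of $K$.

\begin{defn}\label{def:knots}
Let
\[
K_0=T_{4,5}\,\#\,T_{4,5}\,\#\,{-T_{4,9}},\qquad K_1=(K_0)_{3,1},\qquad K_2=(K_0)_{3,-2}.
\]
For $i=1,2$, let $J_i=K_i\,\#\,{-K_i}\,\#\,T_{5,8}$ and $L_i=(J_i)_{3,1}$.
\end{defn}

\begin{thm}\label{thm:main}
The knot $L_1\#{-L_2}$ is fibered and ribbon, and
\[
\dim\HFK(L_1\#{-L_2})\equiv3\pmod4 .
\]
\end{thm}

In fact, apart from being odd, the rank satisfies no congruence modulo a power of two.

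\begin{cor}\label{cor:residues}
Let $k\ge1$ and let $r$ be odd. There is a ribbon knot $K$ with $\dim\HFK(K)\equiv r\pmod{2^k}$, and every smooth concordance class contains a knot that satisfies the same congruence.
\end{cor}

We obtain Theorem \ref{thm:main} from two statements about Dehn surgery. Let $\cC(K)$ be the knot Floer complex of $K$ over $\cR=\F[U,V]/(UV)$.

\begin{thm}\label{thm:cable-surgery}
Suppose that $\cC(K')$ is a direct summand of $\cC(K)$ up to homotopy equivalence, and let $q\equiv1\pmod3$. Then
\[
\dim\HFK(K_{3,q})-\dim\HFK(K'_{3,q})\equiv\dim\HF(S^3_1(K))-\dim\HF(S^3_1(K'))\pmod4 .
\]
\end{thm}

\begin{thm}\label{thm:surgery}
The homology sphere $Y=S^3_1(J_1)\#{-S^3_1(J_2)}$ bounds a smooth integer homology ball, and $\dim\HF(Y)\equiv3\pmod4$.
\end{thm}

\subsection{Fractional weights}

Our tool has a parallel in Nahm's work \cite{Nahm} on unoriented link Floer homology. He assigns the weight $U^{1/2}$ to both basepoints of a link component, and then regards $\F[[U^{1/2}]]$ as a rank two local system over $\F[[U]]$ whose monodromy is a square root of $U$. This allows him to compare the Floer homology of a knot with that of its surgeries. The Alexander grading survives modulo $2$ and splits his complexes. We do not use his exact triangles, but our construction is similar, with cube roots in place of square roots.

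\begin{defn}\label{def:E}
The \emph{rank three local system} is
\[
E=\cR[u,v]/(uv,\ u^2+Uv,\ v^2+Vu).
\]
\end{defn}

These are the relations satisfied, modulo $UV$, by $u=U^{2/3}V^{1/3}$ and $v=U^{1/3}V^{2/3}$. The elements $1,u,v$ span $E$ over $\cR$. They form a basis, because the matrices
\[
\phi_u=\begin{pmatrix}0&0&0\\1&0&0\\0&U&0\end{pmatrix},\qquad
\phi_v=\begin{pmatrix}0&0&0\\0&0&V\\1&0&0\end{pmatrix}
\]
commute and satisfy the relations, and they send the first standard basis vector to the other two.

The ring $E$ is a module over both $\cR$ and $\cR'=\F[u,v]/(uv)$, and so it can be used in two directions. From a torsion complex $X$ over $\cR$ (Definition \ref{def:torsion}), we get a complex $\Phi X$ over $\cR'$. We show that if $X$ is a summand of $\cC(K)$, then $\Phi X$ is a summand of $\cC(K_{3,q})$ for $q\equiv1\pmod 3$. In the other direction, let $Y$ be a knot Floer complex written in the variables $u,v$. Then $E\otimes_{\cR'}Y$ is the complex that counts the two basepoints with the fractional weights above. It is split by the Alexander grading modulo $3$, and we call the summand of degree zero $\Psi Y$.

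\subsection{A word on the proof}

Knot Floer complexes have a conjugation symmetry, and two torsion summands that are exchanged by it contribute a multiple of $4$ to every rank that we consider. We therefore look for a knot of the form $K\#{-K}$ whose torsion summands cannot be paired off. Connected sums of torus knots cannot serve as $K$, by Lemma \ref{lem:end}, so we use cables.

Apart from pairs, $\cC(K_0)$ consists of $\cR$ and a single square with sides of length two. The two cables $K_1$ and $K_2$ turn this square into the same complex $G$, but they turn $\cR$ into different complexes. The largest term in $\cC(K_i\#{-K_i})$, namely $G\otimes G^*$, therefore cancels when we compare $J_1$ with $J_2$, and we never compute it. Each remaining term is the tensor product of $G$ with the complex of a sum of torus knots. The operation $\Psi$ reduces these to complexes with at most five generators.

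\subsection{Motivation}

Conjecture \ref{conj:main} has a natural reading in the unoriented theory of Ozsv\'ath, Stipsicz, and Szab\'o \cite{OSS2}. The unoriented knot Floer homology of $K$ is the sum of $\F[U^{1/2}]$ and $m$ cyclic torsion modules, where $\dim\HFK(K)=2m+1$. The conjecture says that $m$ is even for ribbon knots. This is what one would expect if the Fox--Milnor factorization came from a pairing of the torsion summands. Theorem \ref{thm:main} shows that there is no such pairing in general.

Several earlier works supply ingredients or close relatives of our argument. The description of cables rests on the cabling theorem of Hanselman and Watson \cite{HW}. Hom, Kang, Park, and Stoffregen \cite{HKPS} computed summands of the complexes of odd cables of the figure-eight knot; the first of them is, up to mirroring, the complex of Example \ref{ex:box}. Those knots are rationally slice but not slice. Immersed curves of cables have been applied to ribbon knots and ribbon concordance in \cite{HKP,HP}, and a general description of cabling by bimodules is given in \cite{CZZ}. The square summands of $T_{2n,2n+1}\#T_{2n,2n+1}$ were exploited by Hendricks, Hom, Stoffregen, and Zemke \cite{HHSZ}, and our choice of $K_0$ follows theirs. Fractional powers of a single variable go back to the $t$-modified complexes of \cite{OSS1}.

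\subsection{Future directions}

The analogue of Conjecture \ref{conj:main} for reduced Khovanov homology is also posed in \cite{DGHMW}, and our argument does not decide it. We work in characteristic two because the cabling theorem is proved there. Finally, the knot of Theorem \ref{thm:main} is composite and has genus $954$. We do not know a hyperbolic counterexample, or the least fusion number of a counterexample.

\subsection{Organization}

Section \ref{sec:prelim} collects facts about complexes over $\cR$, immersed curves, and staircases. In Section \ref{sec:local}, we study $\Phi$ and $\Psi$ and prove Theorem \ref{thm:cable-surgery}. In Section \ref{sec:plan}, we state two claims, which are checked in Sections \ref{sec:claim1} and \ref{sec:claim2}. The remaining results are deduced in Section \ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Complexes and doubles}

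Give $\cR$ the Alexander grading $A(U)=-1$, $A(V)=1$. A \emph{complex} is a finitely generated, free, $A$-graded $\cR$-module with an $\cR$-linear differential that preserves $A$. We require that it admit a $\delta$-grading, in which $U$, $V$, and $\partial$ have degree $-1$. Chain maps and homotopies are only required to preserve $A$.\footnote{The spaces of such maps are finite dimensional. Hence the Krull--Schmidt theorem holds, and forgetting $\delta$ loses only an overall shift on each indecomposable summand; compare \cite{GG}.} We write $\simeq$ for homotopy equivalence, and we put
\[
\rk X=\dim_\F H(X/(U,V)),\qquad h(X)=\dim_\F H(X).
\]
The \emph{dual} of $X$ is $X^*=\operatorname{Hom}_\cR(X,\cR)$. The \emph{conjugate} $\overline X$ is obtained by exchanging $U$ with $V$ and negating $A$.

\begin{defn}\label{def:torsion}
A complex $X$ is \emph{symmetric} if $X\simeq\overline X$. It is \emph{torsion} if $X[U^{-1}]$ and $X[V^{-1}]$ are acyclic. It is a \emph{double} if $X\simeq B\oplus\overline B$ for some torsion complex $B$.
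\end{defn}

We use the following properties of knot Floer complexes \cite{OS04}. The complex $\cC(K)$ is symmetric, and $\rk\cC(K)=\dim\HFK(K)$ is odd. The homology of $\cC(K)$ has rank one after either variable is inverted. Also,
\[
\cC(K\#K')\simeq\cC(K)\otimes\cC(K'),\qquad \cC(-K)\simeq\cC(K)^* .
\]

\begin{lem}\label{lem:basic}
Let $X$ be a torsion complex and let $Y$ be a complex.
\begin{enumerate}
\item The complexes $X^*$, $\overline X$, and $X\otimes Y$ are torsion.
\item The numbers $\rk X$ and $h(X)$ are finite and even.
\item We have $h(X^*)=h(X)=h(\overline X)$.
\item If $D$ is a double, then $\rk D\equiv h(D)\equiv0\pmod4$ and $D^*$ is a double. If in addition $Y$ is symmetric, then $D\otimes Y$ is a double.
\item If $X$ is symmetric, then $X\otimes(Y\oplus\overline Y)$ is a double.
\end{enumerate}
\end{lem}

\begin{proof}
The rings $\cR[U^{-1}]=\F[U^{\pm1}]$ and $\cR[V^{-1}]=\F[V^{\pm1}]$ are graded fields, so an acyclic complex over either of them is contractible. This proves (1), and shows that the number $n$ of generators of $X$ is even. Hence $\rk X$ is even. The module $H(X)$ is finitely generated and is killed by powers of $U$ and $V$, so $h(X)$ is finite. The ring $\cR$ is one dimensional in each Alexander grading, so $X$ is an $n$-dimensional complex of vector spaces in each Alexander grading. Hence $h(X)$ is even.

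For (3), let $\cR^\vee$ be the graded $\F$-dual of $\cR$, and tensor the exact sequence
\[
0\to\cR\to\F[U^{\pm1}]\oplus\F[V^{\pm1}]\to\cR^\vee\to0
\]
with $X$. The middle term becomes acyclic, and the last term becomes the graded $\F$-dual of $X^*$. Thus $h(X)=h(X^*)$. Conjugation clearly preserves $h$ and $\rk$. It also commutes with duals and tensor products, so (4) and (5) follow.
\end{proof}

\subsection{Bands and immersed curves}

Let $\Gamma$ be the graph with vertex set $\Z$ that has two edges between $s$ and $s+1$, labeled $U$ and $V$, for every $s$. Consider a nonconstant closed path in $\Gamma$ without backtracking, and cut it into maximal runs of edges with the same label. Each run is monotone. The associated \emph{band} is the complex with one generator for each cut point, whose Alexander grading is the vertex at that point. A run of $\ell$ edges labeled $U$ gives an arrow $U^\ell$ from its lower end to its upper end. A run of $\ell$ edges labeled $V$ gives an arrow $V^\ell$ from its upper end to its lower end. We also allow the path to carry a local system of finite dimensional $\F$-vector spaces. In this case each generator is replaced by the fiber, and each arrow is multiplied by the parallel transport.

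Place \emph{pegs} at the points $\{0\}\times(\Z+\frac12)$ of the cylinder $(\mathbb{R}/\Z)\times\mathbb{R}$. Embed $\Gamma$ near the line of pegs, with the vertex $s$ at $(0,s)$, so that the $V$-edges pass to the left of the pegs and the $U$-edges pass to the right. A band then determines a closed immersed curve with a local system. Conjugation corresponds to rotation by $\pi$ about the origin.

\begin{thm}[\cite{HRW1,HRW2,KWZ}; see also \cite{Han}]\label{thm:curves}
Every torsion complex $X$ is homotopy equivalent to a direct sum of bands, and so determines a multicurve $\gamma_X$. The complex $\cC(K)$ of a knot is homotopy equivalent to the direct sum of one zigzag and some bands. The immersed curve invariant $\gamma_K$ consists of one curve around the cylinder, which records the zigzag, together with the curves of these bands. The multicurve $\gamma_K$, with its local systems, and the homotopy type of $\cC(K)$ determine each other.
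\end{thm}

\begin{thm}[{\cite[Theorem 1]{HW}}]\label{thm:HW}
The multicurve $\gamma_{K_{p,q}}$ is obtained as follows. Cut the cylinder open along a vertical line away from the pegs. Draw $p$ copies of $\gamma_K$ and its pegs from left to right, each scaled vertically by $p$ and each $q$ units lower than the previous one. Connect the loose ends of successive copies. Then move all the pegs horizontally onto one vertical line, carrying the curves along.
\end{thm}

As usual, heights are normalized so that the result is invariant under rotation by $\pi$ about the origin.

\subsection{Staircases and boxes}

For positive integers $a_i,b_i$, the \emph{staircase} $\St((a_1,b_1),\dots,(a_n,b_n))$ has generators $x_0,\dots,x_n,y_1,\dots,y_n$, with $A(x_0)=-A(x_n)$ and
\[
\partial x_i=0,\qquad \partial y_i=U^{a_i}x_{i-1}+V^{b_i}x_i .
\]
We call $(a_i,b_i)$ its \emph{steps}. All of our staircases are \emph{symmetric}, in the sense that $a_i=b_{n+1-i}$. The complex of a positive torus knot is the staircase for which $a_1,b_1,a_2,b_2,\dots$ are the gaps between consecutive exponents in the Alexander polynomial \cite{OS05}. We write
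\[
\cT=\cC(T_{2,3})=\St((1,1)).
\]

A \emph{box of size $(a,b)$} has four generators, with
\[
\partial c_0=U^ac_1+V^bc_2,\qquad\partial c_1=V^bc_3,\qquad\partial c_2=U^ac_3 .
\]
It is the Koszul complex of $(U^a,V^b)$, so $U^a$ and $V^b$ are null-homotopic on it. In particular, it is torsion. Let $\Box_n$ be the box of size $(n,n)$ with $A(c_0)=0$. It is symmetric and self-dual.

Splittings like the next one are well known; compare \cite{HHN,HHSZ}. We include a proof because we need the sizes of the boxes.

\begin{lem}\label{lem:product}
Let $P$ and $P'$ be staircases with steps $(a_i,b_i)$ and $(a'_j,b'_j)$. Let $Q$ be a staircase whose list of steps is a shuffle of these two lists. Suppose that whenever a step $(a,b)$ from one list precedes a step $(a',b')$ from the other, we have $a\le a'$ and $b\ge b'$. Then $P\otimes P'$ is the direct sum of $Q$ and one box for each pair $(i,j)$. This box has size $(\min(a_i,a'_j),\min(b_i,b'_j))$, and its generator $c_0$ is $y_i\otimes y'_j$.
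\end{lem}

\begin{proof}
View the generators of $P\otimes P'$ as the cells of a rectangular grid, in which $x_ix'_j$ is the vertex $(i,j)$ and $y_iy'_j$ is the square $[i-1,i]\times[j-1,j]$. The shuffle is a monotone path across the grid. The cells on this path span a subcomplex isomorphic to $Q$.

Suppose that the square $y_iy'_j$ lies above the path, so that $(a,b)=(a_i,b_i)$ precedes $(a',b')=(a'_j,b'_j)$. Put
\begin{align*}
c_0&=y_iy'_j, & c_1&=x_{i-1}y'_j+U^{a'-a}y_ix'_{j-1},\\
c_2&=y_ix'_j+V^{b-b'}x_iy'_j, & c_3&=x_{i-1}x'_j+U^{a'-a}V^{b-b'}x_ix'_{j-1}.
\end{align*}
Then $\partial c_0=U^ac_1+V^{b'}c_2$, $\partial c_1=V^{b'}c_3$, and $\partial c_2=U^ac_3$. The first terms of $c_0,c_1,c_2,c_3$ are the square, its left edge, its top edge, and its top left corner. Every cell above the path occurs exactly once as such a first term. Each second term lies on or above the path, and its center has a smaller value of (vertical coordinate) $-$ (horizontal coordinate) than that of the first term. Hence this change of basis is unitriangular. For the squares below the path, exchange the roles of $P$ and $P'$.
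\end{proof}

The following splitting is analogous to the division of the tangent space of the Hilbert scheme at a monomial ideal into two halves \cite{Hai}.

\begin{lem}\label{lem:end}
If $P$ is a symmetric staircase, then $P\otimes P^*$ is the direct sum of $\cR$ and a double.
\end{lem}

\begin{proof}
Rename the generators $x_0,y_1,x_1,\dots,x_n$ as $g_0,\dots,g_{2n}$, and let $e_{ij}=g_i\otimes g_j^*$. Let $B$ be spanned by the $e_{ij}$ with $i>j$ and by
\[
f_k=e_{2k-2,2k-2}+e_{2k-1,2k-1},\qquad1\le k\le n.
\]
The differential changes $i-j$ by $\pm1$. We have $\partial e_{2k,2k-1}=0$ and
\begin{align*}
\partial e_{2k-1,2k-2}&=U^{a_k}f_k+V^{b_k}e_{2k,2k-2}+V^{b_{k-1}}e_{2k-1,2k-3},\\
\partial f_k&=V^{b_k}e_{2k,2k-1}+V^{b_{k-1}}e_{2k-2,2k-3},
\end{align*}
where the last term of each line is omitted if $k=1$. Hence $B$ is a subcomplex.

The symmetry $g_i\leftrightarrow g_{2n-i}$ carries $B$ to a subcomplex isomorphic to $\overline B$. It is spanned by the $e_{ij}$ with $i<j$ and by the sums $e_{2k-1,2k-1}+e_{2k,2k}$. The cycle $\sum_ie_{ii}$ has an odd number of terms, so it completes the listed elements to a basis. Thus $P\otimes P^*\cong\cR\oplus B\oplus\overline B$. After inverting $U$ or $V$, both $P\otimes P^*$ and $\cR$ have homology of rank one. Hence $B$ is torsion.
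\end{proof}

\section{Cables and the rank three local system}\label{sec:local}

In any module on which all four variables act, we use the Alexander grading
\[
A(u)=-1,\qquad A(v)=1,\qquad A(U)=-3,\qquad A(V)=3 .
\]
The relations of $E$ are homogeneous for this grading, and also for the $\delta$-grading in which all four variables have degree $-1$. When we compare a complex over $\cR'$ with a knot Floer complex, we rename $u,v$ as $U,V$.

\subsection{The operation $\Phi$}

The module $E$ is not free over $\cR'$, so we resolve it. Let $\cE_0=\cR\otimes_\F\cR'$, and let $\cE_1$ be the kernel of $\cE_0\to E$. For $i\ge1$, put
\[
r_i=U^{i-1}(u^2+Uv),\qquad r_{-i}=V^{i-1}(v^2+Vu).
\]
The ideal $\cE_1$ is generated by $r_1$ and $r_{-1}$, and
\begin{equation}\label{eq:cross}
Ur_{-1}=vr_1,\qquad Vr_1=ur_{-1}.
\end{equation}
Hence the $r_i$, $i\neq0$, span $\cE_1$ over $\cR'$. They are linearly independent over $\F[u]$ after setting $v=0$, and over $\F[v]$ after setting $u=0$. Since $(u)\cap(v)=0$ in $\cR'$, they form an $\cR'$-basis of $\cE_1$. Let $\cE$ be the mapping cone of the inclusion $\cE_1\to\cE_0$. It is a complex of $(\cR,\cR')$-bimodules that is free over $\cR'$.

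\begin{defn}
For a torsion complex $X$, let $\Phi X=X\otimes_\cR\cE$, viewed over $\cR'$, where the Alexander grading of $X$ is multiplied by $3$.
\end{defn}

The operation $\Phi$ preserves homotopy equivalences and commutes with direct sums and conjugation. The next lemma shows that $\Phi X$ has a finitely generated torsion model, which we also denote by $\Phi X$. In particular, $\Phi$ sends doubles to doubles.

\begin{lem}\label{lem:substitution}
Let $X$ be the band of a closed path in $\Gamma$. Replace each edge between $s$ and $s+1$ with label $W\in\{U,V\}$ by the path between $3s$ and $3s+3$ whose labels, read upward, are $V,W,U$, and remove all backtracking. Then $\Phi X$ is homotopy equivalent to the band of the resulting path, with the same local system.
\end{lem}

\begin{proof}
We suppress the local system, which only multiplies arrows by isomorphisms. Each generator of $X$ lies on exactly one $U$-arrow and one $V$-arrow. Let $F\subset\Phi X$ be spanned over $\cR'$ by the following elements:
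\begin{itemize}
\item $x\otimes1$, for every generator $x$;
\item $y\otimes U^i$ and $y\otimes r_i$ with $1\le i\le\ell$, for every arrow $x\xrightarrow{U^\ell}y$;
\item $z\otimes V^i$ and $z\otimes r_{-i}$ with $1\le i\le m$, for every arrow $x\xrightarrow{V^m}z$.
\end{itemize}
By \eqref{eq:cross}, we have $U^\ell r_{-1}=vr_\ell$ and $V^mr_1=ur_{-m}$. Also, $Ur_{-i}=Vr_i=0$ for $i\ge2$. It follows that $F$ is a subcomplex. The quotient $\Phi X/F$ has one summand for each arrow of $X$. For $x\xrightarrow{U^\ell}y$, this summand is the cone of the isomorphism
\[
x\otimes U^i\mapsto y\otimes U^{i+\ell},\qquad x\otimes r_i\mapsto y\otimes r_{i+\ell}\qquad(i\ge1),
\]
and the $V$-arrows are similar. So the quotient is free and contractible, and $F\simeq\Phi X$.

We now omit the tensor signs. The arrows $x\xrightarrow{U^\ell}y$ and $x\xrightarrow{V^m}z$ contribute to $F$ the zigzags
\begin{gather*}
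yU^\ell\xleftarrow{v}yr_\ell\xrightarrow{u^2}yU^{\ell-1}\xleftarrow{v}\cdots\xleftarrow{v}yr_1\xrightarrow{u^2}y,\\
z\xleftarrow{v^2}zr_{-1}\xrightarrow{u}zV\xleftarrow{v^2}\cdots\xleftarrow{v^2}zr_{-m}\xrightarrow{u}zV^m .
\end{gather*}
The first runs upward from $3A(x)$ to $3A(y)$ and reads $(VUU)^\ell$. The second runs upward from $3A(z)$ to $3A(x)$ and reads $(VVU)^m$. These are the substituted runs. The other terms of the differential of $F$ are $x\mapsto yU^\ell$ and $x\mapsto zV^m$, and also $xr_{-1}\mapsto v\,yr_\ell$ and $xr_1\mapsto u\,zr_{-m}$ when their sources belong to $F$.

Take the quotient of $F$ by the contractible subcomplex spanned by $x\otimes1$ and $\partial(x\otimes1)$, where $x$ ranges over the generators with an outgoing arrow. This subcomplex is a direct summand as a module, so the homotopy type does not change. The two zigzags that belong to the arrows at a generator $x$ are then joined as follows.
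\begin{itemize}
\item If both arrows at $x$ are incoming, then the zigzags share the endpoint $x$.
\item If both are outgoing, then their endpoints $yU^\ell$ and $zV^m$ are identified.
\item If only the $U$-arrow is outgoing, then the path has a local minimum at $x$. The endpoints $x$ and $yU^\ell$ are deleted, and the arrow $xr_{-1}\xrightarrow{v}yr_\ell$ joins the zigzags. Thus two $V$-edges going down followed by one going up are replaced by one going down. This removes the backtracking at the minimum.
\item If only the $V$-arrow is outgoing, then the backtracking at a local maximum is removed in the same way.
\end{itemize}
The result is the band in the statement.
\end{proof}

\begin{example}\label{ex:box}
The path of $\Box_1$ consists of two monotone paths from $-1$ to $1$, which read $UV$ and $VU$. They become $VUUVVU$ and $VVUVUU$. Removing their common first and last edges leaves $UUVV$ and $VUVU$. There are six runs, so $\rk\Phi\Box_1=6$.
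\end{example}

\subsection{Cables}

\begin{prop}\label{prop:cable}
Suppose that $\cC(K)\simeq\cC(K')\oplus X$, where $X$ is symmetric and torsion, and let $q\equiv1\pmod3$. Then
\[
\cC(K_{3,q})\simeq\cC(K'_{3,q})\oplus\Phi X\oplus B\oplus\overline B
\]
for a torsion complex $B$ that depends additively on $X$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:curves}, $\gamma_K$ is the union of $\gamma_{K'}$ and $\gamma_X$. The procedure of Theorem \ref{thm:HW} turns the three copies of $\gamma_{K'}$ into $\gamma_{K'_{3,q}}$. The three copies of $\gamma_X$ have no loose ends, and each lies near one column of pegs.

Put the center of the middle copy at height zero. The pegs of the right, middle, and left columns then have heights congruent modulo $3$ to $\frac12$, $\frac32$, and $\frac52$, respectively. Consider an edge of the middle copy of $\Gamma$ with label $W$, which runs from height $3s$ to $3s+3$. It passes to the left of the peg at height $3s+\frac12$, on the side $W$ of the peg at height $3s+\frac32$, and to the right of the peg at height $3s+\frac52$. After the pegs are moved, it reads $VWU$. By Lemma \ref{lem:substitution}, the middle copy of $\gamma_X$ becomes $\gamma_{\Phi X}$.

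The whole picture is invariant under rotation by $\pi$ about the center of the middle copy. So our normalization of heights is the correct one, and the rotation exchanges the images of the left and right copies of $\gamma_X$. Let $B$ be the complex of the image of the left copy.
\end{proof}

\begin{rem}
To check the conventions for left and right, apply Theorem \ref{thm:HW} to the unknot with $(p,q)=(3,4)$. Going up from height $0$ to height $3$, the resulting curve reads $VVU$. This agrees with $\cC(T_{3,4})=\St((1,2),(2,1))$.
\end{rem}

\begin{prop}\label{prop:rank}
If $X$ is torsion, then
\[
\rk\Phi X=h(X)+\dim H(X/U)+\dim H(X/V).
\]
If $X$ is also symmetric, then $\rk\Phi X\equiv h(X)\pmod4$.
\end{prop}

\begin{proof}
Set $u=v=0$ in $\cE$. Then $\cE_0$ becomes $\cR$. By \eqref{eq:cross}, $\cE_1$ becomes $(\cR/V)r_1\oplus(\cR/U)r_{-1}$. The map between them becomes zero. Tensoring with $X$ gives the formula.

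Suppose that $X$ is symmetric, and write it as a sum of bands. The last two terms of the formula are equal, so it suffices to show that $\dim H(X/V)$ is even. This number is the sum of the lengths of the $U$-arrows. The length of an arrow is the difference of the Alexander gradings of its ends, and every generator lies on exactly one $U$-arrow. Hence $\dim H(X/V)\equiv\sum_xA(x)\pmod2$, where $x$ ranges over the generators. This sum is zero by symmetry.
\end{proof}

\begin{lem}\label{lem:surgery}
If $\cC(K)\simeq\cC(K')\oplus X$ and $X$ is torsion, then
\[
\dim\HF(S^3_1(K))=\dim\HF(S^3_1(K'))+h(X).
\]
\end{lem}

\begin{proof}
By \cite{OS08}, $\HF(S^3_1(K))$ is the homology of the cone of a map
\[
\bigoplus_{s\in\Z}H(\widehat A_s)\to\bigoplus_{s\in\Z}\F ,
\]
where $\widehat A_s$ is the part of $\cC(K)$ in Alexander grading $s$. The map sends $H(\widehat A_s)$ to the copies of $\F=\HF(S^3)$ indexed by $s$ and $s+1$, by the specializations $(U,V)=(0,1)$ and $(U,V)=(1,0)$, respectively. Both specializations of $X$ are acyclic. Hence the cone for $K$ is the direct sum of the cone for $K'$ and $H(X)$.
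\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cable-surgery}]
Write $\cC(K)\simeq\cC(K')\oplus X$. Both knot complexes have homology of rank one after inverting either variable, so $X$ is torsion. Both are symmetric, so $X$ is symmetric by the Krull--Schmidt theorem. By Propositions \ref{prop:cable} and \ref{prop:rank} and Lemma \ref{lem:basic}(4), the left hand side of the congruence is $h(X)$ modulo $4$. By Lemma \ref{lem:surgery}, the right hand side equals $h(X)$.
\end{proof}

\subsection{An Alexander $\Z/3$-splitting}

Let $Y$ be a complex over $\cR'$. Then $E\otimes_{\cR'}Y$ is finitely generated and free over $\cR$. Since $U$ and $V$ have Alexander grading divisible by $3$, it splits over $\cR$ as
\[
E\otimes_{\cR'}Y=Y_0\oplus Y_1\oplus Y_{-1},
\]
where $Y_j$ is the part in Alexander gradings congruent to $j$ modulo $3$. We regard $Y_j$ as a complex over $\cR$ with the Alexander grading $(A-j)/3$.

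\begin{defn}
Let $\Psi Y=Y_0$. It has one generator $\tilde z$ for each generator $z$ of $Y$, namely
\[
\tilde z=\begin{cases}z&\text{if }A(z)\equiv0\pmod 3,\\ uz&\text{if }A(z)\equiv1\pmod 3,\\ vz&\text{if }A(z)\equiv2\pmod 3.\end{cases}
\]
\end{defn}

The differential of $\Psi Y$ is computed from that of $Y$ by the rules $uv=0$, $u^2=Uv$, and $v^2=Vu$.

\begin{prop}\label{prop:projection}
Let $X$ be a symmetric torsion complex over $\cR$, and let $Y$ be a symmetric complex over $\cR'$. Then
\[
h(\Phi X\otimes_{\cR'}Y)\equiv h(X\otimes_\cR\Psi Y)\pmod4 .
\]
\end{prop}

\begin{proof}
The sequence of bimodules $0\to\cE_1\to\cE_0\to E\to0$ stays exact after tensoring with the free modules $X$ and $Y$. Hence $\Phi X\otimes_{\cR'}Y$ has the same homology as
\[
X\otimes_\cR E\otimes_{\cR'}Y=(X\otimes_\cR\Psi Y)\oplus\bigl(X\otimes_\cR(Y_1\oplus Y_{-1})\bigr).
\]
Exchanging $U$ with $V$ and $u$ with $v$ preserves $E$, and $Y$ is symmetric. Therefore $Y_{-1}\simeq\overline{Y_1}$. The second summand is a double by Lemma \ref{lem:basic}(5), and so it contributes a multiple of $4$.
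\end{proof}

\section{The plan for proving Theorem \ref{thm:main}}\label{sec:plan}

Let $G=\Phi\Box_2$, which is a symmetric torsion complex. By Theorem \ref{thm:cable-surgery}, it is enough to compare the surgeries on $J_1$ and $J_2$. The first claim identifies the complexes of $K_1$ and $K_2$ up to doubles.

\begin{claim}\label{claim:one}
There are doubles $D_1$ and $D_2$ such that
\[
\cC(K_1)\simeq\cR\oplus G\oplus D_1,\qquad\cC(K_2)\simeq\cT^*\oplus G\oplus D_2 .
\]
\end{claim}

The second claim evaluates the terms in which $\cC(J_1)$ and $\cC(J_2)$ differ. For a symmetric complex $Y$, define
\[
\eta(Y)=h(G\otimes Y)\bmod4 .
\]
This function is additive under direct sums, and it vanishes on doubles by Lemma \ref{lem:basic}(4).

\begin{claim}\label{claim:two}
If $P=\cC(T_{5,8})$, then
\[
\eta(P)=2,\qquad\eta(P^*)=2,\qquad\eta(\cT\otimes P)=2,\qquad\eta(\cT\otimes P^*)=0 .
\]
\end{claim}

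\section{Computation for Claim \ref{claim:one}}\label{sec:claim1}

The Alexander polynomials of $T_{4,5}$ and $T_{4,9}$ have exponents $0,1,4,6,8,11,12$ and $0,1,4,5,8,10,12,14,16,19,20,23,24$, respectively. Thus
\begin{align*}
\cC(T_{4,5})&=\St((1,3),(2,2),(3,1)),\\
Q:=\cC(T_{4,9})&=\St((1,3),(1,3),(2,2),(2,2),(3,1),(3,1)).
\end{align*}
Lemma \ref{lem:product} expresses $\cC(T_{4,5})\otimes\cC(T_{4,5})$ as the sum of $Q$ and nine boxes. The box indexed by $(2,2)$ is $\Box_2$. The boxes indexed by $(i,j)$ and $(4-i,4-j)$ are conjugate, so the other eight form a double. Tensoring with $Q^*$ and applying Lemmas \ref{lem:basic}(4) and \ref{lem:end}, we get
\[
\cC(K_0)\simeq\cR\oplus(\Box_2\otimes Q^*)\oplus(\text{a double}).
\]

The middle generator $x_3$ of $Q$ spans a subcomplex, and the quotient has the form $Z\oplus\overline Z$. The only arrows into $x_3$ are $y_3\xrightarrow{V^2}x_3$ and $y_4\xrightarrow{U^2}x_3$. So $Q$ is the cone of
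\[
V^2y_3^*+U^2y_4^*\colon Z\oplus\overline Z\to\cR,
\]
where $y_3^*$ and $y_4^*$ are chain maps. Since $U^2$ and $V^2$ are null-homotopic on $\Box_2$, this map becomes null-homotopic after tensoring with $\Box_2$. By Lemma \ref{lem:basic}(5), $\Box_2\otimes Q$ is homotopy equivalent to the sum of $\Box_2$ and a double. Taking duals, the same is true of $\Box_2\otimes Q^*$. Hence
\[
\cC(K_0)\simeq\cR\oplus\Box_2\oplus D
\]
for a double $D$.

Now apply Proposition \ref{prop:cable} with $K'$ the unknot, $X=\Box_2\oplus D$, and $q=1$ or $q=-2$. The complex $\Phi D$ is a double. The knot $T_{3,1}$ is the unknot, and $T_{3,-2}$ is the left-handed trefoil, whose complex is $\cT^*$. This proves Claim \ref{claim:one}.

\section{Computation for Claim \ref{claim:two}}\label{sec:claim2}

By Proposition \ref{prop:projection}, $\eta(Y)$ is the class of $h(\Box_2\otimes\Psi Y)$. By Lemma \ref{lem:basic}(5), we may discard any summand of $\Psi Y$ of the form $Z\oplus\overline Z$. In particular, suppose that $Y$ is a symmetric staircase or its dual, and that an arrow of $Y$ and its conjugate become zero in $\Psi Y$. Then only the part of the zigzag between these two arrows matters. We call it the \emph{middle part} of $\Psi Y$.

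\subsection{Three small complexes}

Let $N$ be the complex $\bullet\xrightarrow{V^2}\bullet\xleftarrow{U^2}\bullet$, with its central generator in Alexander grading zero.

\begin{lem}\label{lem:small}
We have $h(\Box_2)=6$, $h(\Box_2\otimes N)=18$, and $h(\Box_2\otimes\cC(T_{2,5})^*)=20$.
\end{lem}

\begin{proof}
Let $\Lambda=\F[U,V]/(U^2,V^2)$. Let $Y$ be $\cR$ or a staircase, and let $Y_\Lambda$ be the complex over $\Lambda$ given by the same formulas. Over $\F[U,V]$, the Koszul complex of $(U^2,V^2)$ resolves $\Lambda$, and the cone of $UV$ resolves $\cR$. Hence $\Box_2\otimes Y$ has the same homology as the cone of $UV\colon Y_\Lambda\to Y_\Lambda$.

For $Y=\cR$, the map $UV$ has rank one on the four dimensional space $\Lambda$, so $h(\Box_2)=6$. Both arrows of $N$ are null-homotopic on $\Box_2$, so $h(\Box_2\otimes N)=3h(\Box_2)=18$.

For $Y=\cC(T_{2,5})$, we have $\partial y_1=Ux_0+Vx_1$ and $\partial y_2=Ux_1+Vx_2$. The image of $\partial\colon\Lambda^2\to\Lambda^3$ has the basis
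\[
\partial y_1,\quad\partial y_2,\quad UVx_0,\quad UVx_1,\quad UVx_2,
\]
and its kernel has the basis $UVy_1$, $UVy_2$, $Uy_1+Vy_2$. So $H(Y_\Lambda)$ has dimension $7+3=10$, and $UV$ acts on it by zero. Thus $h(\Box_2\otimes Y)=20$. The same holds for $Y^*$ by Lemma \ref{lem:basic}(3), because $\Box_2$ is self-dual.
\end{proof}

\subsection{Reduction to staircases}

For $n=0,1,2$, let
\[
P_n=\St\bigl((1,4),(1,2),(1,1),(1,2),\underbrace{(1,1),\dots,(1,1)}_{n},(2,1),(1,1),(2,1),(4,1)\bigr).
\]
The symmetrized Alexander polynomial of $T_{5,8}$ has exponents
\[
0,\ \pm1,\ \pm3,\ \pm4,\ \pm5,\ \pm6,\ \pm8,\ \pm9,\ \pm13,\ \pm14,
\]
and so $P=P_1$. Apply Lemma \ref{lem:product} to $\cT$ and $P_n$, inserting the step of $\cT$ after the fourth step of $P_n$. We get $P_{n+1}$ and one box of size $(1,1)$ for each generator $y_i$ of $P_n$, with $A(c_0)=A(y_i)$. The boxes with $A(y_i)\neq0$ come in conjugate pairs. Therefore
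\[
\cT\otimes P_0\cong P_1\oplus(\text{a double}),\qquad
\cT\otimes P_1\cong P_2\oplus\Box_1\oplus(\text{a double}).
\]
Dualize the first isomorphism and tensor it with $\cT$. Using Lemma \ref{lem:end} for $\cT\otimes\cT^*$, we find
\begin{equation}\label{eq:reduce}
\eta(\cT\otimes P^*)=\eta(P_0^*),\qquad\eta(\cT\otimes P)=\eta(P_2)+\eta(\Box_1).
\end{equation}

In the rest of this section, we write these complexes in the variables $u,v$. In each staircase or dual staircase, $z_s$ denotes the generator in Alexander grading $s$. We list differentials only for $s\ge0$, since the others follow by symmetry.

\subsection{The value $\eta(P)$}

In $P_1$, the generators $z_1,z_4,z_6$ are cycles, and
\[
\partial z_0=uz_1+vz_{-1},\qquad\partial z_3=uz_4+v^2z_1,\qquad\partial z_5=uz_6+vz_4 .
\]
We have $\tilde z_1=uz_1$, $\tilde z_4=uz_4$, and $\tilde z_5=vz_5$. So in $\Psi P_1$,
\[
\partial\tilde z_0=\tilde z_1+\tilde z_{-1},\qquad\partial\tilde z_3=\tilde z_4+V\tilde z_1,\qquad\partial\tilde z_5=V\tilde z_4 .
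\]
The arrow from $z_5$ to $z_6$ has become zero. In the middle part, cancel $\tilde z_0$ with $\tilde z_{-1}$, and cancel $\tilde z_{\pm3}$ with $\tilde z_{\pm4}$. What remains is
\[
\tilde z_5\xrightarrow{V^2}\tilde z_1\xleftarrow{U^2}\tilde z_{-5},
\]
which is $N$. By Lemma \ref{lem:small}, $\eta(P)=18\bmod4=2$.

\subsection{The values $\eta(P^*)$ and $\eta(\cT\otimes P)$}

In both $P_1^*$ and $P_2$, the generator $z_0$ is a cycle, and the arrows into it are $z_1\xrightarrow{v}z_0$ and $z_{-1}\xrightarrow{u}z_0$. Since $\tilde z_1=uz_1$ and $\tilde z_{-1}=vz_{-1}$, both arrows become zero under $\Psi$. The middle part is $\cR$ in both cases, so
\[
\eta(P^*)=\eta(P_2)=6\bmod4=2 .
\]
In $\Psi\Box_1$, we have $\partial\tilde c_0=\tilde c_1+\tilde c_2$, and the other generators are cycles. Hence $\Psi\Box_1\simeq\cR\oplus\cR$ and $\eta(\Box_1)=12\bmod4=0$. By \eqref{eq:reduce}, $\eta(\cT\otimes P)=2$.

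\subsection{The value $\eta(\cT\otimes P^*)$}

In $P_0^*$, the generators $z_2,z_4,z_7$ are cycles, and
\[
\partial z_0=u^2z_2+v^2z_{-2},\qquad\partial z_3=uz_4+vz_2,\qquad\partial z_5=u^2z_7+vz_4 .
\]
We have $\tilde z_2=vz_2$, $\tilde z_4=uz_4$, and $\tilde z_5=vz_5$. So in $\Psi P_0^*$,
\[
\partial\tilde z_0=U\tilde z_2+V\tilde z_{-2},\qquad\partial\tilde z_3=\tilde z_4+\tilde z_2,\qquad\partial\tilde z_5=V\tilde z_4 .
\]
The arrow from $z_5$ to $z_7$ has become zero. After canceling $\tilde z_{\pm3}$ with $\tilde z_{\pm4}$, the middle part is
\[
\tilde z_5\xrightarrow{V}\tilde z_2\xleftarrow{U}\tilde z_0\xrightarrow{V}\tilde z_{-2}\xleftarrow{U}\tilde z_{-5},
\]
which is $\cC(T_{2,5})^*$. By \eqref{eq:reduce} and Lemma \ref{lem:small}, $\eta(\cT\otimes P^*)=20\bmod4=0$. This proves Claim \ref{claim:two}.

\section{Completing the proof of Theorem \ref{thm:main}}\label{sec:end}

\subsection{The surgeries}

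Put $M_1=\cR$ and $M_2=\cT^*$. By Lemma \ref{lem:end}, $M_i\otimes M_i^*$ is the sum of $\cR$ and a double. Expanding $\cC(J_i)\simeq\cC(K_i)\otimes\cC(K_i)^*\otimes P$ by Claim \ref{claim:one} and Lemma \ref{lem:basic}(4), we get
\begin{equation}\label{eq:J}
\cC(J_i)\simeq\cC(T_{5,8})\oplus X_i,
\end{equation}
where $X_i$ is the torsion complex
\[
(G\otimes M_i^*\otimes P)\oplus(G^*\otimes M_i\otimes P)\oplus(G\otimes G^*\otimes P)\oplus(\text{a double}).
\]
Applying Lemma \ref{lem:basic}(3) to the second summand gives
\[
h(X_i)\equiv\eta(M_i^*\otimes P)+\eta(M_i^*\otimes P^*)+h(G\otimes G^*\otimes P)\pmod4 .
\]
The last term does not depend on $i$. By Claim \ref{claim:two}, the first two terms add up to $2+2$ for $i=1$, and to $2+0$ for $i=2$. Lemma \ref{lem:surgery} now gives
\begin{equation}\label{eq:differ}
\dim\HF(S^3_1(J_1))-\dim\HF(S^3_1(J_2))=h(X_1)-h(X_2)\equiv2\pmod4 .
\end{equation}

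\begin{proof}[Proof of Theorem \ref{thm:surgery}]
Both $J_1$ and $J_2$ are concordant to $T_{5,8}$. Their $1$-surgeries are therefore homology cobordant, and $Y$ bounds a homology ball. The two dimensions in \eqref{eq:differ} are odd, since $\HF$ of a homology sphere has Euler characteristic one. So one of them is $1$ modulo $4$ and the other is $3$ modulo $4$. By the K\"unneth formula and duality, $\dim\HF(Y)$ is their product.
\end{proof}

\subsection{The knots}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:J}, Theorem \ref{thm:cable-surgery} applies to $K=J_i$ and $K'=T_{5,8}$ with $q=1$. Subtract the congruences for $i=1$ and $i=2$, and use \eqref{eq:differ}. We obtain
\[
\dim\HFK(L_1)-\dim\HFK(L_2)\equiv2\pmod4 .
\]
Both dimensions are odd, so their product $\dim\HFK(L_1\#{-L_2})$ is $3$ modulo $4$.

Since $K_i\#{-K_i}$ is ribbon, there is a concordance from $T_{5,8}$ to $J_i$ that has only births and saddles, and that is a product near some arc of $T_{5,8}$. Take three parallel copies of this concordance and insert the crossings of the cable along that arc. This gives a concordance from $L=(T_{5,8})_{3,1}$ to $L_i$ that has only births and saddles. Hence $L_1\#{-L_2}$ is obtained from the ribbon knot $L\#{-L}$ by such a concordance, and so it is ribbon.

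Torus knots are fibered, and fiberedness is preserved by mirroring, by connected sums, and by $(p,q)$-cabling with $q\ne0$. Hence $L_1\#{-L_2}$ is fibered.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:residues}]
We may assume that $k\ge3$. The ranks of ribbon knots are closed under multiplication, so their residues form a subgroup $H$ of the finite group $(\Z/2^k)^\times$.

We first exhibit a ribbon knot of rank $5$ modulo $8$; such knots were first found in \cite{DGHMW}. The stevedore knot $6_1$ is ribbon, and $\cC(6_1)\simeq\cR\oplus\Box_1\oplus\Box_1$ by the description of complexes of thin knots in \cite[Lemma 7]{Pet}. Its $(3,1)$-cable is ribbon, as in the previous proof. In Proposition \ref{prop:cable}, the complex $B$ is here the sum of two copies of one torsion complex, so $\rk(B\oplus\overline B)$ is divisible by $8$. By Example \ref{ex:box}, the rank of the cable is $1+6+6\equiv5$ modulo $8$.

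An integer that is $5$ modulo $8$ generates the index two subgroup of $(\Z/2^k)^\times$ consisting of the residues that are $1$ modulo $4$. By Theorem \ref{thm:main}, $H$ also contains an element outside this subgroup. Hence $H=(\Z/2^k)^\times$. Finally, every knot has odd rank, so its connected sums with ribbon knots realize every odd residue.
\end{proof}

\end{document}
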